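# A short proof of the Héger–Nagy theorem on dominating sets in projective planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Héger and Nagy described the small dominating sets of the incidence graph of an arbitrary finite projective plane. The hardest case of their proof needs numerical calculations and an exhaustive search. We give a short, self-contained proof of the full theorem that can be checked by hand. The main point is geometric: in the hard case, all lines missing the point set pass through one point.

## 1. Introduction

Let $\Pi$ be a projective plane of order $q$, not necessarily Desarguesian, and put $r=\lfloor\sqrt q\rfloor$. Write $[P]$ for the pencil of all lines through a point $P$, and $[\ell]$ for the point set of a line $\ell$.

A *dominating set* $D=X\cup Y$ consists of a set $X$ of points and a set $Y$ of lines such that every line outside $Y$ meets $X$, and every point outside $X$ lies on a line of $Y$. It is

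- *minimal* if no proper subset is dominating;
- *stable* if it is minimal and no set $D\cup\{v\}$, with $v$ a point or a line, contains a dominating set smaller than $D$;
- *primal* if it contains $q$ collinear points or $q$ concurrent lines.

A *blocking set* is a point set meeting every line. It is *nontrivial* if it contains no line. A blocking set of the affine plane $\Pi\setminus\ell$ is a set of points off $\ell$ meeting every line other than $\ell$. A *Baer subplane* is a subplane of order $\sqrt q$.

Goldberg, Rajendraprasad and Mathew [3] proved that the smallest dominating sets have size $2q$. Héger and Nagy [4] proved the following stability theorem.

**Theorem (Héger–Nagy).** *Let $q\ge5$ and let $D=X\cup Y$ be a minimal dominating set. If $|D|\le 2q+\sqrt q+1$, then $D$ is stable. Furthermore, if $D$ is primal, then up to duality one of the following holds.*

- **(i)** *$|D|=2q$ and $D=([\ell]\setminus\{P\})\cup([P]\setminus\{\ell\})$ with $P\in\ell$.*
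- **(ii)** *$|D|=2q+2$ and $D=[\ell]\cup[P]$ with $P\notin\ell$.*
- **(iii)** *$|D|=2q+\sqrt q+1$, $Y=[P]$ and $X=B\setminus\{P\}$, where $B$ is a Baer subplane containing $P$.*
- **(iv)** *$2q+\sqrt q+1<|D|<3q-1$. If moreover $D$ is stable, then $X$ consists of all but possibly one point of a set $B$, where either*
  - *(a) $Y$ is a pencil and $B$ is a nontrivial minimal blocking set, or*
  - *(b) $Y$ is a pencil plus a line $\ell$, and $B$ is a minimal blocking set of $\Pi\setminus\ell$.*
- **(v)** *$|D|\ge 3q-1$.*

*If $D$ is not primal, then*

- **(vi)** *$|D|\ge 2q+2\lfloor\sqrt q\rfloor+2$, provided that $q>81$.*

**The previous proof.** The only earlier proof I know is the one in [4]. Its difficulty lies in (vi), whose proof is split into three regimes in [4, §2.4]. In the last regime, the points are sorted into types by a Diophantine equation, and a second use of the standard equations produces a function of four parameters. This function is analysed by formal and numerical calculations for $q\ge130$. Five exceptional parameter families are then treated separately, and $q\le130$ is handled by exhaustive search.

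**What is new.**

1. The three regimes are replaced by one statement, Proposition 3. Its proof bounds the number of secants of non-maximal length, and then uses this bound in three short counts. The type analysis, the four-parameter function, the exceptional families and all machine computation disappear.
2. Proposition 3 explains the hard case. It concerns point sets alone, and shows that the only obstacle is a Baer subplane with one point removed.
3. The first assertion of the theorem is proved for every $q\ge5$. The argument in the arXiv version of [4] covers non-primal sets only through (vi), that is, for $q>81$.
4. A small variation, given in Section 6, extends (vi) to all $q\ge49$.

**What is borrowed.** The quadratic count in Section 2 is the standard method for Bruen's bound [1, 2], and is also used in [4]. The statements of Lemma 1 and of Step 2 of Proposition 3 are essentially in [4]; the proofs here are shorter. Section 5 streamlines [4, §2.2] and no longer needs a lower bound for affine blocking sets. Everything used is proved below, including Bruen's bound.

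## 2. Counting

Let $X$ be any set of $x=q+a$ points, and put $t_\ell=|\ell\cap X|$. A line $\ell$ is *skew*, a *tangent* or a *secant* according as $t_\ell=0$, $t_\ell=1$ or $t_\ell\ge2$. Let $s$ be the number of skew lines, and $s(Q)$ the number of skew lines through a point $Q$.

The $q+1$ lines through a point $Q\notin X$ partition $X$, so

$$\sum_{\text{secants }\ell\ni Q}(t_\ell-1)=a-1+s(Q). \tag{1}$$

Counting incidences and pairs of points gives the standard equations

$$\sum_{\text{secants}}(t_\ell-1)=a(q+1)-1+s,\qquad \sum_{\text{secants}}t_\ell(t_\ell-1)=(q+a)(q+a-1). \tag{2}$$

Multiplying the first by $a+1$ and subtracting the second, we get

$$w:=\sum_{\text{secants}}(t_\ell-1)(a+1-t_\ell)=(a+1)(x+s-2q)-(q-1)(q-1-a^2). \tag{3}$$

**Lemma 1.** *If $X$ has no $q$ collinear points and $2x+s\le4q-3$, then $t_\ell\le a+1$ for every line $\ell$. In particular, $a\ge-1$ and $w\ge0$.*

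*Proof.* Suppose that $t=t_\ell$ satisfies $a+2\le t\le q-1$. Through each point of $\ell\setminus X$ there are $q$ other lines, and at least $q-(x-t)=t-a$ of them are skew. Hence $s\ge(q+1-t)(t-a)$. Both factors are at least $2$ and their sum is $q+1-a$. So $s\ge2(q-1-a)=4q-2-2x$, a contradiction. ∎

**Lemma 2 (Bruen [1, 2]).** *A nontrivial blocking set $X$ has at least $q+\sqrt q+1$ points. If equality holds, it is a Baer subplane.*

*Proof.* Here $s=0$ and every secant has a point outside $X$, so (1) gives $2\le t_\ell\le a$ for every secant. By (2),
$$0\le\sum_{\text{secants}}(t_\ell-1)(a-t_\ell)=q\big((a-1)^2-q\big),$$
so $a\ge\sqrt q+1$. If equality holds, every secant has $\sqrt q+1$ points of $X$, so every point of $X$ is on $\sqrt q+1$ secants. Hence any two secants meet in $X$, and $X$ is a subplane of order $\sqrt q$. ∎

## 3. Small sets with few skew lines

**Proposition 3.** *Let $q\ge81$. Suppose that $X$ has no $q$ collinear points, and that*
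$$x\le q+r,\qquad x+s\le2q+2r+1.$$
*Then $q=r^2$, $x=q+r$, $s=q-r$, and the skew lines are concurrent.*

By Lemma 2, adding the common point of the skew lines then turns $X$ into a Baer subplane.

*Proof.* Lemma 1 applies, since $2x+s\le3q+3r+1\le4q-3$. Call a secant *full* if it has $a+1$ points of $X$, and *partial* if it has fewer. Let $N$ be the number of partial secants. Put $d=q-a^2$, which is nonnegative because $-1\le a\le r$.

**Step 1. We have $d\le3$, $a=r$ and $N\le3r+7$.**

By (3),
$$0\le w\le(r+1)(2r+1)-(q-1)(d-1).$$
Since $(r+1)(2r+1)<3(q-1)$, we get $d\le3$. This forces $a=r$, and hence $s\le q+r+1$.

The term $-(q-1)(d-1)$ is positive only when $q=r^2$, so
$$w\le(r+1)(2r+1)+r^2-1=3r(r+1).$$
Each partial secant contributes at least $r-1$ to $w$. Therefore $N\le 3r(r+1)/(r-1)\le3r+7$.

**Step 2. Every partial secant has exactly $r$ points of $X$.**

Suppose that a line $m$ has $t$ points of $X$, where $2\le t\le r-1$. Let $Q\in m\setminus X$. By (1), the sum of $t_\ell-1$ over the other secants through $Q$ is $r-t+s(Q)$. If $s(Q)<t$, this sum lies strictly between $0$ and $r$, so $Q$ is on a partial secant other than $m$.

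Thus $s(Q)\ge t$ for all but at most $N-1$ of the $q+1-t$ points of $m\setminus X$. Since $2\le t\le q-N$, we obtain
$$q+r+1\ \ge\ s\ \ge\ t(q+2-N-t)\ \ge\ 2(q-N)\ \ge\ 2q-6r-14.$$
So $q\le7r+15$, which is false for $r\ge9$.

**Step 3. A full secant meets every other secant in a point of $X$.**

Suppose that $P\in X$ is on $k$ secants, $b$ of them partial. Counting the other points of $X$ along these secants, Step 2 gives $rk-b=q+r-1$. That is,
$$b=r(k-r-1)+1-d. \tag{4}$$

Now suppose that a secant $m$ meets a full secant $\ell$ outside $X$. Each point of $m\cap X$ is on $m$ and on the $r+1$ lines joining it to the points of $\ell\cap X$. So it has $k\ge r+2$, and (4) gives $b\ge r-2$. Add up these partial secants over $r$ points of $m\cap X$. Only $m$ can be counted more than once, so
$$N\ge r(r-2)-(r-1)>3r+7,$$
a contradiction.

**Step 4. There are at least $q$ full secants, and the skew lines are concurrent.**

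Let $P\in X$, and take two secants through $P$. Joining their other points of $X$ gives at least $(r-1)^2>N$ secants not through $P$. One of these is full, so by Step 3 there are exactly $r+1$ secants through $P$. By (4), exactly $r+d$ of them are full. Applying this to the $r+1$ points of $X$ on one full secant, we find
$$1+(r+1)(r+d-1)=q+rd$$
full secants.

If a point $Q\notin X$ is on a full secant, then by Step 3 it is on no other secant, so $s(Q)=1$ by (1). Counting along one full secant gives $s=q-r$.

Finally, fix a skew line $m$. The full secants meet $m$ in at least $q+rd$ distinct points, none of which is on a second skew line. But $m$ has only $q+1$ points. Hence $d=0$, and every other skew line meets $m$ in the one remaining point. ∎

## 4. Non-primal dominating sets

Let $D=X\cup Y$ be a non-primal dominating set, and put $y=|Y|$. By duality we may assume $x\le y$. Every skew line belongs to $Y$, so $s\le y$. Dually, at most $x$ points lie on no line of $Y$.

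**Proof of (vi).** Suppose that $q\ge81$ and $|D|\le2q+2r+1$. Then $x\le q+r$. By Proposition 3, $x=q+r$ and $Y$ contains $q-r$ concurrent lines.

It follows that $y\le q+r+1$ and $2y+x\le3q+3r+2\le4q-3$. By the dual of Lemma 1, at most $y-q+1\le r+2$ lines of $Y$ are concurrent. Since $r+2<q-r$, this is a contradiction. ∎

For the stability assertion we need a weaker bound that also holds in small planes.

**Lemma 4.** *If $q\ge5$, every non-primal dominating set has more than $2q+r$ elements.*

*Proof.* Suppose that $|D|\le2q+r$, so that $a\le\lfloor r/2\rfloor$. Then $2x+s\le|D|+x\le 3q+r+a$. This is at most $4q-3$, unless $q=5$ and $x=y=6$.

Outside that case, Lemma 1 gives $a\ge-1$ and $w\ge0$. Then $q-1-a^2\ge 3q/4-1>2$, so (3) gives
$$w<(r/2+1)r-2(q-1)\le q-2(q-1)<0,$$
a contradiction.

Now let $q=5$ and $x=y=6$. Here $a=1$, and (3) reads
$$\sum_{\text{secants}}(t_\ell-1)(t_\ell-2)=20-2s\ge8.$$
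If a line had four points of $X$, then by (1) each of its two other points would be on at least three skew lines. These six lines would make up $Y$. They cover only $2\cdot16-9=23$ points, whereas $25$ points lie outside $X$. So $t_\ell\le3$ for all $\ell$, and at least four lines have $t_\ell=3$.

Dually, at least four points are on three lines of $Y$. Hence at most $\binom62-4\cdot3=3$ points are on exactly two lines of $Y$. But if $t_\ell=3$, each of the three points of $\ell\setminus X$ is on at least two skew lines by (1). As $y=6$, each is on exactly two lines of $Y$. So four different lines contain the same three points, which is impossible. ∎

## 5. Primal dominating sets and stability

In this section $q\ge5$. Note that the sets in (i) and (ii) are dominating.

**Lemma 5.** *A stable primal dominating set $D$ with $|D|<3q-1$ satisfies one of (i)–(iv), up to duality.*

*Proof.* We may assume that $Y$ contains at least $q$ lines through a point $P$.

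Suppose first that some line $\ell$ through $P$ is not in $Y$. If $\ell$ has a point $Q\notin X\cup\{P\}$, consider the $q$ other lines through $Q$ and the $q-1$ points of $\ell\setminus\{P,Q\}$. Since $Q,\ell\notin D$, no element of $D$ dominates two of them, and the $q$ lines of $Y$ through $P$ dominate none. This gives $|D|\ge3q-1$, a contradiction. So $[\ell]\setminus\{P\}\subseteq X$, and minimality gives (i).

Now suppose that $[P]\subseteq Y$. The pencil dominates all points and all lines through $P$. Minimality therefore shows that

- $P\notin X$;
- every line of $Y\setminus[P]$ is skew to $X$;
- every point of $X$ is on a tangent that is not in $Y$.

Two lines of $Y\setminus[P]$ could be replaced by their common point. So by stability there is at most one such line.

The set $Z=X\cup\{P\}$ meets every line outside $Y\setminus[P]$. Put $B=X$ if $X$ also has this property, and $B=Z$ otherwise. By the third item above, $B$ is minimal with this property.

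*Case $Y=[P]$.* Here $B$ is a minimal blocking set. If $B$ is a line, it does not pass through $P$, since otherwise $D$ would properly contain a set of type (i). So (ii) holds. If $B$ is not a line, it is nontrivial, and Lemma 2 gives
$$|D|=q+|Z|\ge q+|B|\ge2q+\sqrt q+1.$$
If equality holds throughout, then $Z=B$ is a Baer subplane and (iii) holds. Otherwise (iv)(a) holds.

*Case $Y=[P]\cup\{\ell\}$ with $P\notin\ell$.* Here $B$ is a minimal blocking set of $\Pi\setminus\ell$. Choose $R\in\ell$. Then $Z\cup\{R\}$ is a blocking set of size $|D|-q$.

If it contained a line $m$, then $m$ would pass through $R$. So $Z$ would have $q$ points on $m$ and a point on each of the $q-1$ lines through $R$ other than $\ell$ and $m$, giving $|D|\ge3q$. Thus $Z\cup\{R\}$ is nontrivial. It is not a Baer subplane, because $\ell$ is its only tangent at $R$, whereas a Baer subplane has $q-\sqrt q>1$ tangents at each point. Lemma 2 now gives $|D|>2q+\sqrt q+1$, so (iv)(b) holds. ∎

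**Proof of the stability assertion.** Let $D$ be a smallest counterexample, so $D$ is minimal, not stable, and $|D|\le2q+\sqrt q+1$. There are $v\notin D$ and a minimal dominating set $D'\subseteq D\cup\{v\}$ with $|D'|<|D|$. Since $D$ is minimal, $v\in D'$.

We have $|D'|\le2q+r$. So $D'$ is stable by the choice of $D$, primal by Lemma 4, and of type (i) or (ii) by Lemma 5. Let $P$ and $\ell$ be as in that description. Both types are self-dual, so we may assume that $v$ is a point of $\ell$.

Consider the lines through $v$ other than $\ell$ and $vP$. There are $q$ of them in type (i), and $q-1$ in type (ii). None is dominated by $D'\setminus\{v\}$. Since $v\notin D$, no element of $D$ dominates two of them. Hence $|D|\ge(2q-1)+q$ in type (i), and $|D|\ge(2q+1)+(q-1)$ in type (ii). In both cases
$$|D|\ge3q-1>2q+\sqrt q+1,$$
a contradiction. ∎

**Proof of (i)–(v).** Let $D$ be minimal and primal. If $|D|\ge3q-1$, then (v) holds. Otherwise, if $D$ is stable, Lemma 5 applies. If it is not stable, then $|D|>2q+\sqrt q+1$ by the stability assertion, so (iv) holds. This completes the proof of the theorem. ∎

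## 6. Remark: part (vi) holds for $q\ge49$

This remark is not needed for the theorem. Apart from Step 2, every inequality in the proofs of Proposition 3 and of (vi) holds for $r\ge7$. Step 2 can be proved in that range by using $w$ in place of $N$.

With $m$, $t$ and $Q$ as in Step 2, put $\sigma=r-t+s(Q)$. The numbers $t_\ell-1$ for the other secants through $Q$ sum to $\sigma$, so each is at most $\sigma$. These secants therefore contribute at least
$$\max\{0,\sigma(r-\sigma)\}\ge(r-t)\big(t-s(Q)\big)$$
to $w$. Summing over $Q\in m\setminus X$ and using $s\le q+r+1$, we get
$$w\ge(r-t)\big(t(q+1-t)-s\big)\ge(r-t)(t-1)(q-r-3)\ge(r-2)(r^2-r-3).$$
For $r\ge7$ this exceeds $3r(r+1)$, contradicting the bound on $w$ in Step 1.
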